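\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\N{\mathbb N}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\def\ca{\operatorname{ca}}
\def\uc{\operatorname{uc}}
\def\sgn{\operatorname{sgn}}
\def\q#1{(#1$_q$)}
\def\qos#1{(#1$_q$)$_\omega^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A short proof of the quantitative Pe\l czy\'nski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Kruli\v sov\'a quantified Pe\l czy\'nski's property (V) of the spaces $C_0(\Omega)$ by proving that $\omega(T^*)\leq\pi\uc(T)$ for every operator $T$ on such a space. Here $\omega$ is the de Blasi measure of weak non-compactness and $\uc$ measures the failure of unconditional convergence. We give a short proof, based on the Hahn--Banach and Banach--Alaoglu theorems, which uses neither a characterization of weakly compact sets of measures nor an extraction of disjoint sets. It yields the equality $\omega(T^*)=\uc(T)$. The same method proves this equality for real and complex $L^1$~preduals and for $C^*$-algebras.
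\end{abstract}

\maketitle

\section{Introduction}

Pe\l czy\'nski's \emph{property (V)} of a Banach space $X$ is the requirement that all unconditionally converging operators with domain $X$ be weakly compact. It was established for $C(K)$ spaces by A.~Pe\l czy\'nski \cite{pel}, for real $L^1$~preduals by W.~B.~Johnson and M.~Zippin \cite{jz}, and for $C^*$-algebras by H.~Pfitzner \cite{pfitzner}. H.~Kruli\v sov\'a \cite[Theorem 4.1]{kru} strengthened the first of these results to the inequality
\begin{equation}\label{old}
\omega(T^*)\leq\pi\uc(T)
\end{equation}
for all operators $T$ on $C_0(\Omega)$, with $2$ in place of $\pi$ for real scalars. From this and the quotient theorem of \cite{jz} she deduced a similar inequality, with the constant $16$, for real $L^1$~preduals \cite[Theorem 4.2]{kru}. For the space $c_0$ the constant $1$ was obtained in \cite{lcc}.

The proof of \eqref{old} in \cite{kru} rests on a quantitative form of Grothendieck's weak compactness criterion, due to O.~Kalenda and J.~Spurn\'y \cite[Proposition 5.2]{ks}. That result is proved in four steps. The coincidence of measures of weak non-compactness in $L^1$ spaces \cite[Theorem 7.5]{kks} reduces the problem to a sequence of measures. A gliding hump argument produces disjoint measurable sets. These are shrunk to compact sets on which there is little cancellation. Finally, a combinatorial extraction of a subsequence replaces the compact sets by disjoint open ones.

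The purpose of this note is to give a proof which needs none of these steps. For \emph{every} positive measure $\lambda$, the separation theorem provides a function $f_\lambda$ whose $L^1(\lambda)$-norm is at most $\|T\|$, together with a measure $\mu_\lambda$ witnessing that $\|Tf_\lambda\|$ is large. A weak$^*$ cluster point $\nu$ of the net $(|\mu_\lambda|)$ is itself a positive measure, so its multiples occur among the indices. This forces $f_\lambda\to0$ in $L^1(\nu)$, and an explicit formula then gives the required series. No constant is lost on the way.

Several ingredients have precedents. The closest argument we know is S.~F.~Saccone's proof of the property (V) for tight subspaces of $C(K)$ \cite[Theorem 2.1]{saccone}, which builds on work of J.~Bourgain \cite{bourgain}; see also \cite[III.D]{woj}. It too uses a weak$^*$ cluster point $\nu$ of positive measures and a weakly compact operator into $L^1(\nu)$. It is qualitative, and it works with sequences obtained from James's criterion and further lemmas on sets which are not weakly compact. The products $\prod(1-|f_k|)$ used below are familiar from partitions of unity and, as we recall it, from Bourgain's method. The separation step is the mechanism behind the description of weakly compact operators by the Right topology \cite{pvwy}. What we have not seen elsewhere is the use of the whole net, which makes the smallness with respect to $\nu$ automatic.

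Section 2 fixes the notation and records two routine estimates. Section 3 contains the whole proof of the main theorem. Section 4 extends the method to $L^1$~preduals and to $C^*$-algebras.

Scalars may be real or complex, except that $C^*$-algebras are complex. Operators are bounded and linear, locally compact spaces are Hausdorff, and $B_X$ is the closed unit ball of $X$.

\section{The quantities involved}

\subsection{Measuring the failure of unconditional convergence}

Call a sequence $(x_n)$ in a Banach space $X$ \emph{admissible} if $\sum_n|x^*(x_n)|\leq1$ for all $x^*\in B_{X^*}$. Equivalently, $\|\sum_{k\leq n}t_kx_k\|\leq1$ for all $n$ and all scalars with $|t_k|\leq1$. For a bounded sequence $(y_n)$ let $\ca((y_n))=\inf_n\sup_{k,l\geq n}\|y_k-y_l\|$. As in \cite{kru}, for an operator $T\colon X\to Y$ put
$$\uc(T)=\sup\Big\{\ca\Big(\Big(\sum_{k=1}^nTx_k\Big)_n\Big):\ (x_n)\text{ is admissible}\Big\}.$$
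Comparing consecutive partial sums, we see that
\begin{equation}\label{lower}
\uc(T)\geq\limsup_n\|Tx_n\|\quad\text{for every admissible sequence }(x_n).
\end{equation}

\subsection{Measuring weak non-compactness}

The de Blasi measure of a bounded set $K$ in a Banach space $Z$ is
$$\omega(K)=\inf\{c>0:\ K\subset W+cB_Z\text{ for some weakly compact }W\subset Z\}.$$
For an operator $T\colon X\to Y$ we write $\omega(T^*)=\omega(T^*(B_{Y^*}))$ and
$$\gamma(T)=\sup\big|\lim_n\lim_m y_m^*(Tx_n)-\lim_m\lim_n y_m^*(Tx_n)\big|.$$
The supremum is taken over the sequences $(x_n)$ in $B_X$ and $(y_m^*)$ in $B_{Y^*}$ for which all the limits exist.

\begin{definition}[\cite{kru}]
The space $X$ has the property \qos{V} if, for some $C>0$, all operators $T$ from $X$ into Banach spaces satisfy $\omega(T^*)\leq C\uc(T)$. The property \q{V} is defined likewise by the inequality $\gamma(T)\leq C\uc(T)$.
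\end{definition}

The following estimates hold in every Banach space; the second is known from \cite{ac}. They are not needed for \eqref{old}. They serve only to turn our inequalities into equalities and to pass from \qos{V} to \q{V}.

\begin{proposition}\label{easy}
Every operator $T\colon X\to Y$ between Banach spaces satisfies $\uc(T)\leq\omega(T^*)$ and $\gamma(T)\leq2\omega(T^*)$.
\end{proposition}

\begin{proof}
Suppose that $T^*(B_{Y^*})\subset W+cB_{X^*}$ with $W$ weakly compact.

If $(x_n)$ is admissible, then $x^*\mapsto(x^*(x_n))_n$ is a contraction from $X^*$ into $\ell^1$. By Schur's theorem it maps $W$ onto a norm compact set. Hence
$$\sup_{l\geq k\geq n}\Big\|\sum_{i=k}^lTx_i\Big\|\leq c+\sup_{w\in W}\sum_{i\geq n}|w(x_i)|\longrightarrow c\qquad(n\to\infty),$$
and so $\uc(T)\leq c$.

Given sequences as in the definition of $\gamma(T)$, choose $w_m\in W$ such that $\|T^*y_m^*-w_m\|\leq c$. Let $w$ be a weak cluster point of $(w_m)$ and $x^{**}$ a weak$^*$ cluster point of $(x_n)$. Since $|y_m^*(Tx_n)-w_m(x_n)|\leq c$ for all $m,n$, both iterated limits lie within $c$ of $x^{**}(w)$. Thus $\gamma(T)\leq2c$.
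\end{proof}

\section{The quantitative Pe\l czy\'nski theorem}

We identify $C_0(\Omega)^*$ with the space $\M(\Omega)$ of finite scalar Radon measures and write $\mu(f)=\int f\,\mathrm d\mu$.

\begin{theorem}\label{main}
Let $\Omega$ be a locally compact space, $Y$ a Banach space, and $T\colon C_0(\Omega)\to Y$ an operator. Then
$$\omega(T^*)=\uc(T)\qquad\text{and}\qquad\gamma(T)\leq2\uc(T).$$
In particular, $C_0(\Omega)$ has the properties \qos{V} and \q{V}.
\end{theorem}

\begin{proof}
By Proposition \ref{easy} only the inequality $\omega(T^*)\leq\uc(T)$ has to be proved, and we may assume that $\omega(T^*)>0$. Put $K=T^*(B_{Y^*})$ and fix $0<\eps<\delta<\omega(K)$. Let $\Lambda$ be the set of all positive measures in $\M(\Omega)$, directed by the usual order.

\smallskip\noindent\emph{Step 1: a net.}
For $\lambda\in\Lambda$ the set $W_\lambda=\{s\lambda:\ s\in L^2(\lambda),\ |s|\leq1\}$ is weakly compact in $\M(\Omega)$, being the image of a bounded closed convex subset of $L^2(\lambda)$ under an operator. So some $\mu_\lambda\in K$ lies outside $W_\lambda+\delta B_{\M(\Omega)}$. The latter set is absolutely convex and weak$^*$ compact, and the supremum of $|\mu(f)|$ over its elements $\mu$ is $\lambda(|f|)+\delta\|f\|$. The separation theorem therefore gives $f_\lambda\in C_0(\Omega)$ with $\|f_\lambda\|=1$ and
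\begin{equation}\label{sep}
\lambda(|f_\lambda|)+\delta<|\mu_\lambda(f_\lambda)|\leq\|T\|.
\end{equation}
Let $\nu$ be a weak$^*$ cluster point of the bounded net $(|\mu_\lambda|)_{\lambda\in\Lambda}$. Then $\nu\in\Lambda$. If $N\in\N$ and $\lambda\geq N\nu$, then $\nu(|f_\lambda|)\leq\|T\|/N$ by \eqref{sep}. Hence
\begin{equation}\label{null}
\lim_{\lambda}\nu(|f_\lambda|)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: a sequence.}
We choose $\lambda_1,\lambda_2,\ldots\in\Lambda$ so that, with the notation $\mu_n=\mu_{\lambda_n}$, $f_n=f_{\lambda_n}$, $h_n=|f_1|+\dots+|f_n|$ and $h_0=0$,
\begin{equation}\label{choice}
|\mu_n|(h_{n-1})<\eps\qquad\text{and}\qquad\nu(h_n)<\eps.
\end{equation}
This is possible by induction. Indeed, suppose that $\nu(h_{n-1})<\eps$. The first inequality holds for a cofinal set of choices of $\lambda_n$, since $\nu$ is a cluster point. The second holds for all sufficiently large $\lambda_n$ by \eqref{null}.

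\smallskip\noindent\emph{Step 3: a series.}
Define $g_n=f_n\prod_{k<n}(1-|f_k|)\in C_0(\Omega)$. By telescoping,
$$\sum_{k\leq n}|g_k|=1-\prod_{k\leq n}(1-|f_k|)\leq1.$$
Thus $\sum_n|\mu(g_n)|\leq\|\mu\|$ for every $\mu\in\M(\Omega)$, that is, $(g_n)$ is admissible. The same identity shows that $|f_n-g_n|=|f_n|\sum_{k<n}|g_k|\leq h_{n-1}$. As $\mu_n\in K$, we get from \eqref{sep} and \eqref{choice} that
$$\|Tg_n\|\geq|\mu_n(g_n)|\geq|\mu_n(f_n)|-|\mu_n|(h_{n-1})>\delta-\eps.$$
By \eqref{lower}, $\uc(T)\geq\delta-\eps$. Now let $\eps\to0$ and $\delta\to\omega(T^*)$.
\end{proof}

\begin{remark}
The identity of $c_0$ has $\uc=1$, so the constant $1$ in the inequality $\omega(T^*)\leq\uc(T)$ cannot be lowered.
\end{remark}

\section{Generalizations}

We will use the following source of weakly compact sets. Let $p$ be a continuous seminorm on a Banach space $X$ which comes from a semi-inner product. Then $p(x)=\|Jx\|$ for an operator $J$ from $X$ into a Hilbert space $H$. The set $W_p=J^*(B_{H^*})\subset X^*$ is absolutely convex and weakly compact, and
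\begin{equation}\label{support}
\sup_{w\in W_p}|w(x)|=p(x),\qquad x\in X.
\end{equation}

\subsection{$L^1$ preduals}

Let $X$ be an $L^1$~predual, so that $X^*=L^1(m)$ isometrically. Every $L^1$ space is isometric to an $\ell^1$-sum of $L^1$ spaces of finite measures. We may therefore take $m$ to be a direct sum of finite measures, and then $X\subset X^{**}=L^\infty(m)$.

The products from Step 3 need not belong to $X$. We replace them by the principle of local reflexivity \cite{jrz,dean}, in the following form: \emph{if $E\subset X^{**}$ is a finite-dimensional subspace, $u\in X^*$ and $\theta>1$, then there is an operator $R\colon E\to X$ with $\|R\|\leq\theta$ which is the identity on $E\cap X$ and satisfies $u(Rz)=z(u)$ for all $z\in E$.}

\begin{proposition}\label{weight}
Let $X$ be as above, let $n\geq0$ and $x_1,\dots,x_n\in X$, and suppose that $h=\sum_{k\leq n}|x_k|$ satisfies $\|h\|_\infty<1$. Then $q(x)=\|x/(1-h)\|_\infty$ is an equivalent norm on $X$, and its dual norm is $q^*(u)=\|(1-h)u\|_1$.
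\end{proposition}

\begin{proof}
Only the inequality $q^*(u)\geq\|(1-h)u\|_1$ is not obvious. Fix $0<r<1$ and put $z=r(1-h)\overline{\sgn u}\in L^\infty(m)$. Then
$$\|h+|z|\|_\infty\leq r+(1-r)\|h\|_\infty<1.$$
Take $R$ as above, with $E$ the span of $x_1,\dots,x_n,z$ and with $\theta\|h+|z|\|_\infty\leq1$. For any finite family $(z_k)$ in $L^\infty(m)$ we have $\|\sum|z_k|\|_\infty=\sup_{|t_k|\leq1}\|\sum t_kz_k\|_\infty$. Since $Rx_k=x_k$, it follows that
$$\|h+|Rz|\|_\infty\leq\theta\|h+|z|\|_\infty\leq1,$$
which means that $q(Rz)\leq1$. Hence $q^*(u)\geq u(Rz)=r\|(1-h)u\|_1$. Let $r\to1$.
\end{proof}

The next theorem contains \cite[Theorem 4.2]{kru}. Its proof does not use \cite{jz}.

\begin{theorem}\label{predual}
Let $X$ be a real or complex $L^1$~predual. Then $\omega(T^*)=\uc(T)$ for every operator $T$ from $X$ into a Banach space $Y$. In particular, $X$ has the properties \qos{V} and \q{V}.
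\end{theorem}

\begin{proof}
Again it suffices to prove $\omega(T^*)\leq\uc(T)$. Assume that $\|T\|\leq1$, put $K=T^*(B_{Y^*})$, and fix $0<\eps<\delta<\omega(K)$. Direct the nonempty weakly compact sets $W\subset X^*$ by inclusion, and for each of them pick $u_W\in K\setminus(W+\delta B_{X^*})$. Let $\nu$ be a weak$^*$ cluster point of the net $(|u_W|)$ in $L^\infty(m)^*$. It is a positive functional of norm at most one. The seminorm $p(x)=\nu(|x|^2)^{1/2}$ on $X$ comes from a semi-inner product, and $\nu(|x|)\leq p(x)$ by the Cauchy--Schwarz inequality.

We construct $x_n\in X$ such that, with $h_n=\sum_{k\leq n}|x_k|$,
\begin{equation}\label{induction}
\|h_n\|_\infty<1,\qquad\nu(h_n)<\eps,\qquad\|Tx_n\|>\delta-\eps.
\end{equation}
The first condition makes $(x_n)$ admissible. So \eqref{lower} will give $\uc(T)\geq\delta-\eps$, which is enough.

Suppose that $x_k$ has been found for $k<n$. Put $h=h_{n-1}$ (where $h_0=0$), and let $q$ be the norm from Proposition \ref{weight}. Choose $N\in\N$ with $\nu(h)+1/N<\eps$. The set $N(1-h)W_p$ is weakly compact, because multiplication by $1-h$ is an operator on $L^1(m)$. As $\nu$ is a cluster point, there is an index $W\supset N(1-h)W_p$ for which $u=u_W$ satisfies $\|hu\|_1<\eps$. For every $w\in W_p$ we then have
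$$q^*(u-Nw)\geq\|u-N(1-h)w\|_1-\|hu\|_1>\delta-\eps.$$
Thus $u$ lies outside the absolutely convex weak$^*$ compact set $NW_p+(\delta-\eps)B_{(X,q)^*}$. By the separation theorem and \eqref{support} there is $x\in X$ with $q(x)=1$ and
$$|u(x)|>Np(x)+\delta-\eps.$$
This strict inequality remains true for $x_n=rx$ if $r<1$ is close enough to $1$. Then $\|Tx_n\|\geq|u(x_n)|>\delta-\eps$. Since $|x_n|\leq r(1-h)$, we have $\|h_n\|_\infty\leq r+(1-r)\|h\|_\infty<1$. Finally, $\nu(|x_n|)\leq p(x_n)\leq|u(x_n)|/N\leq1/N$, so $\nu(h_n)<\eps$. This proves \eqref{induction}.
\end{proof}

\subsection{$C^*$-algebras}

For $C^*$-algebras the inequality \eqref{old} follows by combining \cite[Theorem 4.1]{kru2}, which relies on Pfitzner's proof, with \cite[Theorem 4.1]{hkpp}. Here the argument of Section 3 applies directly, once the products are made two-sided. The seminorms which replace the $L^1(\lambda)$-norms are those used by C.~A.~Akemann \cite{akemann} and H.~Jarchow \cite{jarchow}.

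For an element $x$ of a $C^*$-algebra $A$, the symbol $x^*$ now denotes its adjoint, and $|x|=(x^*x)^{1/2}$. We compute in the unitization of $A$ and extend representations to it unitally. Every $\varphi\in B_{A^*}$ has the form $\langle\rho(\cdot)\xi,\zeta\rangle$ for a $*$-representation $\rho$ and vectors $\xi,\zeta$ of norm at most one. This follows from the polar decomposition of functionals and the GNS construction \cite[Sections III.4 and I.9]{takesaki}.

We also need the following inequality, valid for $x,y\in B_A$ and $|t|\leq1$:
\begin{equation}\label{ball}
\big\|tx+(1-|x^*|)^{1/2}\,y\,(1-|x|)^{1/2}\big\|\leq1.
\end{equation}
To check it, represent $A$ faithfully on a Hilbert space and let $x=v|x|$ be the polar decomposition, so that $|x^*|=v|x|v^*$. For unit vectors $\xi,\zeta$ put $\alpha=\langle|x|\xi,\xi\rangle$ and $\beta=\langle|x^*|\zeta,\zeta\rangle$. Then $|\langle x\xi,\zeta\rangle|=|\langle|x|^{1/2}\xi,|x|^{1/2}v^*\zeta\rangle|\leq\sqrt{\alpha\beta}$. So the element $z$ inside the norm in \eqref{ball} satisfies $|\langle z\xi,\zeta\rangle|\leq\sqrt{\alpha\beta}+\sqrt{(1-\alpha)(1-\beta)}\leq1$.

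\begin{theorem}\label{cstar}
Let $A$ be a $C^*$-algebra. Then $\omega(T^*)=\uc(T)$ for every operator $T$ from $A$ into a Banach space $Y$.
\end{theorem}

\begin{proof}
As before, assume that $\|T\|\leq1$, put $K=T^*(B_{Y^*})$, and fix $0<\eps<\delta<\omega(K)$. Direct the positive functionals $\lambda\in A^*$ by their usual order and set $p_\lambda(x)=\lambda(x^*x+xx^*)^{1/2}$. Separating a point of $K$ from $W_{p_\lambda}+\delta B_{A^*}$, we find $\varphi_\lambda\in K$ and $x_\lambda\in B_A$ with
$$p_\lambda(x_\lambda)+\delta<|\varphi_\lambda(x_\lambda)|\leq1.$$
Write $\varphi_\lambda=\langle\rho_\lambda(\cdot)\xi_\lambda,\zeta_\lambda\rangle$ as above, and let $\nu$ be a weak$^*$ cluster point of the bounded net of positive functionals
$$\sigma_\lambda=\langle\rho_\lambda(\cdot)\xi_\lambda,\xi_\lambda\rangle+\langle\rho_\lambda(\cdot)\zeta_\lambda,\zeta_\lambda\rangle.$$
Since $p_\nu(x_\lambda)\leq1/N$ for $\lambda\geq N^2\nu$, we have $p_\nu(x_\lambda)\to0$. For fixed $x$ the function $\sigma\mapsto p_\sigma(x)$ is weak$^*$ continuous. Exactly as in Step 2, we can therefore choose indices $\lambda_n$, abbreviated to $n$ in subscripts, such that
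$$\sum_{k<n}p_{\sigma_n}(x_k)<\eps\qquad\text{and}\qquad\sum_{k\leq n}p_\nu(x_k)<\eps.$$

Put $a_k=(1-|x_k^*|)^{1/2}$, $b_k=(1-|x_k|)^{1/2}$, and
$$g_n=a_1\cdots a_{n-1}\,x_n\,b_{n-1}\cdots b_1\in A.$$
We have $\sum_{k\leq n}t_kg_k=t_1x_1+a_1(t_2x_2+a_2(\cdots)b_2)b_1$, so repeated use of \eqref{ball} shows that $(g_n)$ is admissible.

Since $0\leq1-\sqrt{1-s}\leq s$ on $[0,1]$, the functional calculus gives $(1-b_k)^2\leq x_k^*x_k$ and $(1-a_k)^2\leq x_kx_k^*$. Hence $\|\rho_n(b_k)\xi_n-\xi_n\|$ and $\|\rho_n(a_k)\zeta_n-\zeta_n\|$ are both at most $p_{\sigma_n}(x_k)$. Any contractions $S_1,\dots,S_j$ satisfy $\|S_j\cdots S_1\xi-\xi\|\leq\sum_k\|S_k\xi-\xi\|$. So the vectors
$$\xi'=\rho_n(b_{n-1}\cdots b_1)\xi_n\qquad\text{and}\qquad\zeta'=\rho_n(a_{n-1}\cdots a_1)\zeta_n,$$
which have norm at most one, lie within $\eps$ of $\xi_n$ and $\zeta_n$, respectively. Therefore
$$\|Tg_n\|\geq|\varphi_n(g_n)|=|\langle\rho_n(x_n)\xi',\zeta'\rangle|\geq|\varphi_n(x_n)|-2\eps>\delta-2\eps.$$
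By \eqref{lower} this yields $\uc(T)\geq\omega(T^*)$. Proposition \ref{easy} gives the converse inequality.
\end{proof}

\begin{remark}
Theorem \ref{cstar} reproves the property (V) for $C^*$-algebras. The elements $g_n$ need not be pairwise orthogonal, so the argument does not give the further conclusion of \cite{pfitzner} (see also \cite{fp}) that weak compactness in $A^*$ is determined by commutative subalgebras.
\end{remark}

\end{document}
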